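\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\gap}{\mathtt{gap}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\arctanh}{arctanh}

\begin{document}

\title[Critical Ising model on trees via maximal correlation]{A short proof that the critical Ising model \\ on trees mixes in time polynomial in the height}
\author{Claude}
\date{Autonomous unpublished manuscript}

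\begin{abstract}
The Glauber dynamics for the Ising model on the $b$-ary tree of height $h$ slows down at the spin-glass critical point $\beta_c$. With free boundary, its inverse-gap is bounded for $\beta<\beta_c$ and grows exponentially in $h$ for $\beta>\beta_c$. Ding, Lubetzky and Peres proved that at $\beta_c$ the inverse-gap and the mixing time are polynomial in $h$, under every boundary condition and with a degree that does not depend on $b$.

We give a short and elementary proof of their theorem, with explicit bounds: the inverse-gap is at most $64h^{11}$ and the mixing time is $O(h^{13})$. The proof shows that the maximal correlation between levels $\ell$ and $2\ell+1$ of the tree stays away from $1$, and then cuts the tree at these two levels. It also recovers the known upper bound near criticality.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{Ising model} at inverse-temperature $\beta\geq0$ on a finite graph $(V,E)$ is the probability measure on $\{\pm1\}^V$ given by
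$$\mu(\sigma)\propto\exp\Big(\beta\sum_{xy\in E}\sigma(x)\sigma(y)\Big).$$
A \emph{boundary condition} prescribes the spins on some set of sites, possibly empty, and $\mu$ is then conditioned on these values. In the continuous-time heat-bath \emph{Glauber dynamics}, each of the remaining sites is resampled at rate $1$ from its conditional law given all other spins. We measure the speed of this chain by its spectral gap, $\gap$, and by its total-variation mixing time, $\tmix$. Both are defined in Section~\ref{sec:prelim}.

At a critical temperature one expects a slowdown that is polynomial, in between the fast relaxation of the hot phase and the exponentially slow relaxation of the cold one. On the $b$-ary tree the relevant critical point is $\beta_c=\arctanh(1/\sqrt b)$, and the relevant measure of size is the height $h$. Ding, Lubetzky and Peres \cite[Theorem~1]{DLP} confirmed the prediction in this setting. They showed that at $\beta_c$, under any boundary condition, $\gap^{-1}\leq\tmix=O(h^c)$ with $c$ independent of $b$. The purpose of this note is to give a short proof of that theorem, in the following explicit form.

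\begin{maintheorem}\label{thm-1}
Let $b\geq2$, $h\geq1$ and $0\leq\beta\leq\beta_c$. Under every boundary condition, the continuous-time Glauber dynamics for the Ising model on the $b$-ary tree of height $h$ satisfies
$$\gap^{-1}\leq 64\,h^{11}\qquad\text{and}\qquad \gap^{-1}\leq\tmix\leq C_b\,h^{13},$$
where $C_b$ depends only on $b$.
\end{maintheorem}

For comparison, the exponent reported in \cite{DLP} is about $300$. A few more lines give the near-critical upper bound of \cite[Theorem~2]{DLP} as well.

\begin{maintheorem}\label{thm-2}
If instead $b\tanh^2\beta=1+\epsilon$ with $0<\epsilon\leq\frac1{40}$, then Theorem~\ref{thm-1} holds with both upper bounds multiplied by $e^{120\epsilon h}$.
\end{maintheorem}

\subsection{Background}
The spin at the root can be reconstructed from distant levels of the free-boundary model exactly when $\beta>\beta_c$; see \cite{BRZ,EKPS}, and \cite{PP} for a sharp criterion on general trees in terms of capacities. Berger, Kenyon, Mossel and Peres \cite{BKMP} found the same threshold in the dynamics. They showed that the free-boundary inverse-gap is bounded below $\beta_c$, at least linear in $h$ at $\beta_c$, and exponential in $h$ above it. Martinelli, Sinclair and Weitz \cite{MSW} studied the effect of boundary conditions and the log-Sobolev constant, and related the gap to a decay of correlations that they called \emph{variance mixing}.

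The critical upper bound in \cite{DLP} comes from a recursion on the height, with overlapping blocks whose height is linear in $h$. It has two substantial components. The first extends the capacity estimate of \cite{PP} to arbitrary boundary conditions, through a long analysis of log-likelihood ratios and several uses of the FKG inequality. The second bounds the gap of the block dynamics, using the decomposition theorem of \cite{JSTV}, a monotone path coupling, and a lemma of \cite{BKMP} on external fields. We know of no other proof of the theorem.

Polynomial bounds at criticality were later obtained on the square lattice \cite{LS}, and on graphs of bounded degree at the uniqueness threshold \cite{CCYZ,PS}. The latter results concern the smaller value $\beta=\arctanh(1/b)$, and are polynomial in the number of sites.

\subsection{Techniques and proof ideas}
We keep the outline of \cite{DLP}: a reconstruction bound of order $1/k$ at distance $k$ feeds a recursion on the height, taken over all boundary conditions. Both of the components above are replaced by short computations with \emph{maximal correlation}. There are three steps.

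First, the squared maximal correlation between a vertex and its descendants $k$ levels below is at most $4/(k+4)$, whatever the boundary condition. This follows from the Hellinger affinity, which is multiplicative over the children of a vertex. Its change along an edge is controlled by the odds ratio of that edge, and a boundary condition does not alter this ratio.

Second, take a function of level $2\ell+1$ and reveal the levels $0,\ldots,\ell$ one at a time. The subtrees rooted at the current level are conditionally independent, and the maximal correlation of independent pairs is the largest of their individual values. So an entire level removes only a fraction $O(1/\ell)$ of the remaining variance, and a constant fraction survives to the end. This observation takes the place of the whole analysis of the block dynamics.

Third, it follows that the variance of any function is at most a constant times the sum of its conditional variances given level $\ell$ and given level $2\ell+1$. For $\ell=\lfloor h/3\rfloor$, either conditioning breaks the tree into pieces of height at most $2h/3$, and the recursion closes.

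Several of these ingredients have earlier sources. The first step is a case of the comparison between information flow and percolation, which goes back to Evans and Schulman \cite{ES}; see \cite{EKPS,AB} and, for general channels, Polyanskiy and Wu \cite[Theorem~5]{PW}. We prove the case we need directly. The symmetric form of our one-edge inequality is known in polar coding \cite{KU}. The tensorization of maximal correlation is due to Witsenhausen \cite{Wit}. Blanca, Chen, \v{S}tefankovi\v{c} and Vigoda \cite{BCSV} tensorized variance mixing over a level of the tree in order to study the Swendsen--Wang dynamics, and Peyre \cite{Peyre} used maximal correlations to bound gaps on lattices. Two-block variance inequalities are a standard tool; see, e.g., \cite{BCC}. Finally, the passage from the gap to the log-Sobolev constant is \cite[Theorem~5.7]{MSW}, of which we include a proof. The only results used without proof are the textbook facts \eqref{eq-product} and \eqref{eq-entropy-decay}.

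\subsection{Organization}
Section~\ref{sec:prelim} fixes the notation and collects standard facts. The first two steps are carried out in Section~\ref{sec:spatial}, and Theorem~\ref{thm-1} is proved in Section~\ref{sec:upper}. Section~\ref{sec:near} gives the changes needed for Theorem~\ref{thm-2}, and Section~\ref{sec:conclusion} contains some closing remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Ising model on subtrees}
Throughout, $T$ is the $b$-ary tree of height $h$ and $\theta=\tanh\beta$. For $x\in[0,1]$ we write $\bar x=1-x$. A \emph{system} is the Ising measure on $T$ conditioned on given spins outside some set $U$ of \emph{free} sites. Conditioning a system on further spins produces another system. The connected components of $U$ are independent, and each of them is a system in its own right. The \emph{height} of a system is the largest height of a component of $U$, where a single site has height $0$.

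A system is \emph{connected} if $U$ is. In that case $\rho$ denotes the top vertex of $U$, and $U_v$ consists of $v\in U$ together with its descendants in $U$. We let $L_j$ be the set of sites of $U$ at distance $j$ from $\rho$, and $X_j$ the configuration on $L_j$. Thus $X_0=\sigma(\rho)$, and $X_j$ is constant if $L_j$ is empty.

\subsection{Spectral gap, log-Sobolev constant and mixing time}
Let $\pi$ be a system, and write $\Ent(F)=\E[F\log(F/\E F)]$ for $F\geq0$. The Dirichlet form of the Glauber dynamics for $\pi$ is
\begin{equation}\label{eq-dirichlet}
\cE(f)=\sum_{v\in U}\E\var\big(f\mid\sigma_{U\setminus\{v\}}\big),
\end{equation}
and $\gap^{-1}$ is the least $\gamma$ such that $\var(f)\leq\gamma\,\cE(f)$ for all $f$. Define $\gamma_k$ and $s_k$ to be the least constants such that
$$\var(f)\leq\gamma_k\,\cE(f)\qquad\text{and}\qquad\Ent(f^2)\leq s_k\,\cE(f)$$
for every system of height at most $k$ and every $f$. Both are nondecreasing in $k$, and we put $s_{-1}=0$.

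Under a product measure, variance and entropy are subadditive (see, e.g., \cite[Section~2.1]{MSW}):
\begin{equation}\label{eq-product}
\var(f)\leq\sum_i\E\var_i(f),\qquad\Ent(f^2)\leq\sum_i\E\Ent_i(f^2),
\end{equation}
where the index $i$ means that all factors but the $i$-th are held fixed. Hence \emph{it suffices to consider connected systems} when bounding $\gamma_k$ and $s_k$. In particular, $\gamma_0=1$.

If $S\subset U$ and every component of $U\setminus S$ has height at most $k$, then
\begin{equation}\label{eq-restrict}
\E\var(f\mid\sigma_S)\leq\gamma_k\,\cE(f),\qquad\E\Ent(f^2\mid\sigma_S)\leq s_k\,\cE(f).
\end{equation}
Indeed, $\pi(\cdot\mid\sigma_S)$ is a system of height at most $k$, and the average of its Dirichlet form is the sum of the terms $v\notin S$ in \eqref{eq-dirichlet}.

Let $H_t$ be the heat kernel of the dynamics, and set
$$d(t)=\max_\sigma\|H_t(\sigma,\cdot)-\pi\|_{\mathrm{TV}},\qquad\tmix=\min\Big\{t: d(t)\leq\frac1{2e}\Big\}.$$
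An eigenfunction $\phi$ for the gap satisfies $e^{-\gap\, t}\|\phi\|_\infty=\|H_t\phi\|_\infty\leq2d(t)\|\phi\|_\infty$, whence $\gap^{-1}\leq\tmix$. In the other direction, a log-Sobolev inequality $\Ent(f^2)\leq s\,\cE(f)$ for a reversible chain makes the relative entropy decay at rate $4/s$ \cite[Theorem~3.6]{DS}. With Pinsker's inequality, this reads
\begin{equation}\label{eq-entropy-decay}
2\,d(t)^2\leq e^{-4t/s}\log(1/\pi_*),\qquad\text{where }\pi_*=\min_{\sigma\in\{\pm1\}^U}\pi(\sigma).
\end{equation}

\begin{remark}
The mixing time in \cite{DLP} is defined with the threshold $1/e$. It is at most ours, so our upper bounds apply to it. The argument above bounds it from below by $(1-\log2)\gap^{-1}$, with equality for a single unbiased spin. This is why we prefer the threshold $1/(2e)$.
\end{remark}

\subsection{Maximal correlation}
For random variables $X,Y$ with finitely many values, the \emph{maximal correlation} $R(X,Y)$ is the supremum of $\E[\phi(X)\psi(Y)]$ over centered $\phi(X),\psi(Y)$ of variance at most $1$. It is symmetric in $X$ and $Y$, and equals the $L^2$ norm of the operator $\psi(Y)\mapsto\E[\psi(Y)\mid X]$ on centered functions. By the law of total variance, for $p\geq0$,
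\begin{equation}\label{eq-R-var}
R(X,Y)^2\leq p\iff\E\var(\psi(Y)\mid X)\geq(1-p)\var\psi(Y)\ \text{ for all }\psi.
\end{equation}
We need two well-known properties.

\begin{lemma}[\cite{Wit}]\label{lem-tensor}
If the pairs $(Y_i,Z_i)$ are independent, then the vectors $Y=(Y_i)$ and $Z=(Z_i)$ satisfy $R(Y,Z)\leq\max_iR(Y_i,Z_i)$.
\end{lemma}
\begin{proof}
The operator $\psi(Z_i)\mapsto\E[\psi(Z_i)\mid Y_i]$ is the orthogonal direct sum of the identity on constants and an operator of norm $R(Y_i,Z_i)\leq1$ on centered functions. The operator for $(Y,Z)$ is the tensor product of these. On centered functions it is therefore an orthogonal direct sum, over nonempty index sets $I$, of operators of norm $\prod_{i\in I}R(Y_i,Z_i)$.
\end{proof}

\begin{lemma}\label{lem-two-block}
For any $X,Y$ and any $f$ on the same finite probability space,
$$\big(1-R(X,Y)\big)\var(f)\leq\E\var(f\mid X)+\E\var(f\mid Y).$$
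\end{lemma}
\begin{proof}
Assume that $\E f=0$. Put $R=R(X,Y)$, $\phi=\E[f\mid X]$, $\psi=\E[f\mid Y]$ and $m=\|\phi\|_2^2+\|\psi\|_2^2$. Then
$$m^2=\langle f,\phi+\psi\rangle^2\leq\|f\|_2^2\,\|\phi+\psi\|_2^2\leq\|f\|_2^2\,(1+R)\,m.$$
So $m\leq(1+R)\|f\|_2^2$, while the right side of the lemma is $2\|f\|_2^2-m$.
\end{proof}

\section{Spatial mixing between levels of the tree}\label{sec:spatial}

In this section $\beta\leq\beta_c$, that is, $b\theta^2\leq1$. Our goal is the following bound on the dependence between two whole levels.

\begin{proposition}\label{prop-levels}
In every connected system, $R(X_\ell,X_{2\ell+1})^2\leq\frac{15}{16}$ for all $\ell\geq0$.
\end{proposition}

We deduce it from a reconstruction estimate for a single spin.

\begin{theorem}\label{thm-root}
In every connected system, $R(X_0,X_k)^2\leq p_k:=\frac4{k+4}$ for all $k\geq0$.
\end{theorem}

\subsection*{Proof of Theorem~\ref{thm-root}}
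The \emph{Hellinger affinity} of two probability measures on a finite set is $\cA(P,Q)=\sum_\xi\sqrt{P(\xi)Q(\xi)}\in[0,1]$. It is multiplicative over product measures. The next lemma describes how it changes along an edge.

\begin{lemma}\label{lem-edge}
Let $a,c\in(0,1)$ satisfy $a\bar c=e^{4\beta}\bar ac$. Given probability measures $W^\pm$, let $P^+=aW^++\bar aW^-$ and $P^-=cW^++\bar cW^-$. Then
$$1-\cA(P^+,P^-)^2\leq\theta^2\big(1-\cA(W^+,W^-)^2\big).$$
\end{lemma}
\begin{proof}
Put $\delta=\sqrt{a\bar c}-\sqrt{\bar ac}$. By the hypothesis and Cauchy--Schwarz,
$$0\leq\delta=\theta\big(\sqrt{a\bar c}+\sqrt{\bar ac}\big)\leq\theta.$$
Expanding the squares shows that $(\sqrt{ac}+\sqrt{\bar a\bar c})^2=1-\delta^2$ and that, pointwise,
$$P^+P^-=\big(\sqrt{ac}\,W^++\sqrt{\bar a\bar c}\,W^-\big)^2+\big(\delta\sqrt{W^+W^-}\big)^2.$$
Thus $\sqrt{P^+(\xi)P^-(\xi)}$ is the length of a vector in the plane, and the sum of these vectors over $\xi$ is $\big(\sqrt{1-\delta^2},\,\delta\cA(W^+,W^-)\big)$. The triangle inequality gives $\cA(P^+,P^-)^2\geq1-\delta^2+\delta^2\cA(W^+,W^-)^2$, which implies the lemma.
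\end{proof}

Let $Q_k^\pm$ be the law of $X_k$ given $\sigma(\rho)=\pm1$. We show by induction on $k$ that every connected system satisfies
\begin{equation}\label{eq-affinity}
\cA(Q_k^+,Q_k^-)^2\geq1-p_k.
\end{equation}
This is trivial for $k=0$. Assume it for $k$, and let $w\in U$ be a child of $\rho$. Consider the configuration on $L_{k+1}\cap U_w$. Write $P_w^\pm$ for its law given $\sigma(\rho)=\pm1$, and $W^\pm$ for its law given $\sigma(w)=\pm1$. Given $\sigma(w)$, this configuration is independent of the spins outside $U_w$. Hence the induction hypothesis for a system on $U_w$ gives $\cA(W^+,W^-)^2\geq1-p_k$. For the same reason, $P_w^\pm$ are the mixtures of Lemma~\ref{lem-edge}, with
$$a=\pi(\sigma(w)=1\mid\sigma(\rho)=1),\qquad c=\pi(\sigma(w)=1\mid\sigma(\rho)=-1).$$
Since the edge $\rho w$ disconnects the tree, summing out the other spins gives
$$\pi(\sigma(\rho)=x,\ \sigma(w)=y)=e^{\beta xy}A(x)B(y)$$
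for some positive functions $A,B$. The boundary condition enters only through $A$ and $B$, and these cancel in the odds ratio: $a\bar c/(\bar ac)=e^{4\beta}$. The lemma therefore yields $\cA(P_w^+,P_w^-)^2\geq1-\theta^2p_k$.

Given $\sigma(\rho)$, the subtrees $U_w$ are independent, and there are at most $b$ of them. So
\begin{equation}\label{eq-recursion}
\cA(Q_{k+1}^+,Q_{k+1}^-)^2\geq(1-\theta^2p_k)^b\geq\big(1-\tfrac12b\theta^2p_k\big)^2,
\end{equation}
where the last step is Bernoulli's inequality with exponent $b/2\geq1$. As $b\theta^2\leq1$, the right side is at least $\big(\frac{k+2}{k+4}\big)^2\geq\frac{k+1}{k+5}=1-p_{k+1}$. This proves \eqref{eq-affinity}.

Finally, let $q=\pi(\sigma(\rho)=1)$, and let $Q=qQ_k^++\bar qQ_k^-$ be the law of $X_k$. By Bayes' rule and Cauchy--Schwarz,
$$\E\var(X_0\mid X_k)=4q\bar q\sum_\xi\frac{Q_k^+(\xi)Q_k^-(\xi)}{Q(\xi)}\geq\var(X_0)\,\cA(Q_k^+,Q_k^-)^2.$$
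Every function of $X_0$ is affine in $X_0$, so the theorem follows from \eqref{eq-affinity} and \eqref{eq-R-var}. \qed

\subsection*{Proof of Proposition~\ref{prop-levels}}
Let $r=2\ell+1$ and let $g$ be a function of $X_r$. Define
$$D_{-1}=\var(g),\qquad D_j=\E\var(g\mid X_0,\ldots,X_j)\quad(0\leq j\leq\ell).$$
Fix $0\leq j\leq\ell$ and condition on $X_0,\ldots,X_{j-1}$. The resulting system has the independent components $U_v$, $v\in L_j$. The vector $X_j$ lists their top spins, and $X_r$ lists their configurations at depth $r-j$. By Theorem~\ref{thm-root} and Lemma~\ref{lem-tensor}, $R(X_j,X_r)^2\leq p_{r-j}$ under the conditional measure. Applying \eqref{eq-R-var} and averaging, we get $D_j\geq(1-p_{r-j})D_{j-1}$. Therefore
\begin{equation}\label{eq-levels}
\E\var(g\mid X_\ell)\geq D_\ell\geq\var(g)\prod_{k=\ell+1}^{2\ell+1}(1-p_k).
\end{equation}
Since $1-p_k=\frac k{k+4}\geq\big(\frac k{k+1}\big)^4$, the product is at least $\big(\frac{\ell+1}{2\ell+2}\big)^4=\frac1{16}$. We conclude by \eqref{eq-R-var}. \qed

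\section{Upper bounds at criticality}\label{sec:upper}

Both bounds in Theorem~\ref{thm-1} come from recursions on the height. The first is obtained by cutting the tree at two levels, and the second by fixing the top spin.

\begin{theorem}\label{thm-recursions}
Let $K=4\cosh^2((b+1)\beta)$. Then
\begin{align}
\gamma_k&\leq64\,\gamma_{\lfloor2k/3\rfloor}&&\text{for $k\geq1$ and $\beta\leq\beta_c$},\label{eq-gap-rec}\\
s_k&\leq s_{k-1}+K\gamma_k&&\text{for $k\geq0$ and any $\beta$}.\label{eq-sob-rec}
\end{align}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm-1}}
Since $\gamma_0=1$ and $(3/2)^{11}>64$, induction in \eqref{eq-gap-rec} gives $\gamma_k\leq64k^{11}$ for all $k\geq1$. In particular, $\gap^{-1}\leq\gamma_h\leq64h^{11}$. Summing \eqref{eq-sob-rec} gives $s_h\leq K(h+1)\gamma_h$.

The tree has $n\leq b^{h+1}$ sites. There are at most $2^n$ configurations, and their weights differ by a factor of at most $e^{2\beta n}$. As $\beta\leq1$, we get $\log(1/\pi_*)\leq3n$. By \eqref{eq-entropy-decay},
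\begin{equation}\label{eq-tmix}
\tmix\leq\tfrac14s_h\log(6e^2n)\leq C_b'\,h^2\gamma_h,
\end{equation}
with $C_b'$ depending only on $b$. The inequality $\gap^{-1}\leq\tmix$ was shown in Section~\ref{sec:prelim}. \qed

\subsection{Proof of Theorem~\ref{thm-recursions}}
It suffices to consider a connected system of height at most $k$.

For \eqref{eq-gap-rec}, let $\ell=\lfloor k/3\rfloor$ and $R=R(X_\ell,X_{2\ell+1})$. Proposition~\ref{prop-levels} gives $1-R\geq\frac12(1-R^2)\geq\frac1{32}$, so by Lemma~\ref{lem-two-block},
$$\var(f)\leq32\big(\E\var(f\mid X_\ell)+\E\var(f\mid X_{2\ell+1})\big).$$
Removing either $L_\ell$ or $L_{2\ell+1}$ from $U$ leaves components of height at most $\max\{2\ell,\,k-\ell-1\}\leq2k/3$. By \eqref{eq-restrict}, each of the two conditional variances is at most $\gamma_{\lfloor2k/3\rfloor}\cE(f)$, and \eqref{eq-gap-rec} follows.

For \eqref{eq-sob-rec}, take $f\not\equiv0$ and let $g=\E[f^2\mid X_0]^{1/2}$. Then
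$$\Ent(f^2)=\E\Ent(f^2\mid X_0)+\Ent(g^2),$$
and the first term is at most $s_{k-1}\cE(f)$ by \eqref{eq-restrict}. Let $g_\pm$ be the two values of $g$, and $q=\pi(\sigma(\rho)=1)$. Using $\log x\leq x-1$ and then Cauchy--Schwarz,
$$\Ent(g^2)\leq\frac{\var(g^2)}{\E g^2}=\frac{(g_++g_-)^2}{qg_+^2+\bar qg_-^2}\,\var(g)\leq\frac{\var(g)}{q\bar q}.$$
The site $\rho$ has at most $b+1$ neighbors, so $|\E\sigma(\rho)|\leq\tanh((b+1)\beta)$, that is, $q\bar q\geq1/K$. Moreover, $\E g^2=\E f^2$ and $\E g\geq|\E f|$, so $\var(g)\leq\var(f)\leq\gamma_k\cE(f)$. Hence $\Ent(g^2)\leq K\gamma_k\cE(f)$, as needed. \qed

\section{Near-critical temperatures}\label{sec:near}

\begin{proof}[Proof of Theorem~\ref{thm-2}]
Now $b\theta^2=1+\epsilon$. We repeat Section~\ref{sec:spatial} with $p_k$ replaced by $\tilde p_k=p_k+4\epsilon$. Since $(1+\epsilon)\tilde p_k\leq2$, inequality \eqref{eq-recursion} remains valid. The induction goes through because
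$$1-\Big(1-\frac{(1+\epsilon)\tilde p_k}2\Big)^2\leq(1+\epsilon)\tilde p_k-\frac{\tilde p_k^2}4=\tilde p_k-\frac{\tilde p_kp_k}4\leq p_k-\frac{p_k^2}4+4\epsilon\leq\tilde p_{k+1}.$$
For $k\geq1$ we have $1-p_k\geq\frac15$, and hence
$$1-\tilde p_k\geq(1-20\epsilon)(1-p_k)\geq e^{-40\epsilon}(1-p_k).$$
The product in \eqref{eq-levels} is thus at least $\frac1{16}e^{-40\epsilon(\ell+1)}$. As $\lfloor k/3\rfloor+1\leq k$ for $k\geq1$, the recursion \eqref{eq-gap-rec} becomes $\gamma_k\leq64e^{40\epsilon k}\gamma_{\lfloor2k/3\rfloor}$. By induction, $\gamma_k\leq64k^{11}e^{120\epsilon k}$ for $k\geq1$. We still have $\beta\leq1$, so \eqref{eq-tmix} holds unchanged.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

\begin{itemize}
\item The proof of the gap bound uses neither monotonicity nor spin-flip symmetry. The model enters only through the Markov property and the odds ratio of an edge, and in Lemma~\ref{lem-edge} only $|\delta|$ matters. So $\gap^{-1}\leq64h^{11}$ holds on any tree of height $h$ with at most $b$ children per vertex, with arbitrary external fields and with couplings $|J_e|\leq\beta_c$ of either sign.

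\item We have not revisited the lower bounds of \cite{DLP}. At $\beta_c$ with free boundary, they are of order $h^2$ for the inverse-gap and $h^3$ for the mixing time, and \cite{DLP} asks whether these orders are correct. Our argument does not answer this. Each step of the recursion loses a factor $64$, whereas the exponent $2$ would allow only $9/4$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AB} E. Abbe and E. Boix-Adser\`a, \emph{An information-percolation bound for spin synchronization on general graphs}, Ann. Appl. Probab. \textbf{30} (2020), 1066--1090.

\bibitem{BKMP} N. Berger, C. Kenyon, E. Mossel and Y. Peres, \emph{Glauber dynamics on trees and hyperbolic graphs}, Probab. Theory Related Fields \textbf{131} (2005), 311--340.

\bibitem{BCC} L. Bertini, N. Cancrini and F. Cesi, \emph{The spectral gap for a Glauber-type dynamics in a continuous gas}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{38} (2002), 91--108.

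\bibitem{BCSV} A. Blanca, Z. Chen, D. \v{S}tefankovi\v{c} and E. Vigoda, \emph{The Swendsen--Wang dynamics on trees}, arXiv:2007.08068.

\bibitem{BRZ} P. M. Bleher, J. Ruiz and V. A. Zagrebnov, \emph{On the purity of the limiting Gibbs state for the Ising model on the Bethe lattice}, J. Statist. Phys. \textbf{79} (1995), 473--482.

\bibitem{CCYZ} X. Chen, Z. Chen, Y. Yin and X. Zhang, \emph{Rapid mixing at the uniqueness threshold}, arXiv:2411.03413.

\bibitem{DS} P. Diaconis and L. Saloff-Coste, \emph{Logarithmic Sobolev inequalities for finite Markov chains}, Ann. Appl. Probab. \textbf{6} (1996), 695--750.

\bibitem{DLP} J. Ding, E. Lubetzky and Y. Peres, \emph{Mixing time of critical Ising model on trees is polynomial in the height}, Comm. Math. Phys. \textbf{295} (2010), 161--207; arXiv:0901.4152.

\bibitem{EKPS} W. Evans, C. Kenyon, Y. Peres and L. J. Schulman, \emph{Broadcasting on trees and the Ising model}, Ann. Appl. Probab. \textbf{10} (2000), 410--433.

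\bibitem{ES} W. Evans and L. J. Schulman, \emph{Signal propagation and noisy circuits}, IEEE Trans. Inform. Theory \textbf{45} (1999), 2367--2373.

\bibitem{JSTV} M. Jerrum, J.-B. Son, P. Tetali and E. Vigoda, \emph{Elementary bounds on Poincar\'e and log-Sobolev constants for decomposable Markov chains}, Ann. Appl. Probab. \textbf{14} (2004), 1741--1765.

\bibitem{KU} S. B. Korada and R. L. Urbanke, \emph{Polar codes are optimal for lossy source coding}, IEEE Trans. Inform. Theory \textbf{56} (2010), 1751--1768.

\bibitem{LS} E. Lubetzky and A. Sly, \emph{Critical Ising on the square lattice mixes in polynomial time}, Comm. Math. Phys. \textbf{313} (2012), 815--836.

\bibitem{MSW} F. Martinelli, A. Sinclair and D. Weitz, \emph{Glauber dynamics on trees: boundary conditions and mixing time}, Comm. Math. Phys. \textbf{250} (2004), 301--334.

\bibitem{PP} R. Pemantle and Y. Peres, \emph{The critical Ising model on trees, concave recursions and nonlinear capacity}, Ann. Probab. \textbf{38} (2010), 184--206.

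\bibitem{Peyre} R. Peyre, \emph{Tensorizing maximal correlations}, arXiv:1004.1602.

\bibitem{PW} Y. Polyanskiy and Y. Wu, \emph{Strong data-processing inequalities for channels and Bayesian networks}, in: Convexity and Concentration, Springer, 2017; arXiv:1508.06025.

\bibitem{PS} K.-I. Prodromidis and A. Sly, \emph{Polynomial mixing of the critical Glauber dynamics for the Ising model}, arXiv:2411.10318.

\bibitem{Wit} H. S. Witsenhausen, \emph{On sequences of pairs of dependent random variables}, SIAM J. Appl. Math. \textbf{28} (1975), 100--113.

\end{thebibliography}
\end{document}
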